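# Dark radiation constraints on GMSB models with late decaying messengers

Claude

*Autonomous unpublished manuscript*

## Abstract

We revisit the dilution of thermal gravitinos by late messenger decays in gauge mediation, for messengers which decay through a small mass mixing with matter. Staub, Niemeyer and Porod concluded that this fails for $SU(5)$ messengers, owing to an enhanced decay into $W$ bosons, and that it works for a gauge singlet messenger. We show that both conclusions have to be reversed. Gauge invariance removes the $W$ enhancement. The gaugino mode used in earlier work also cancels, up to terms of order $(F/M^2)^2$. What remains is a competition between Yukawa decays and a decay into goldstinos, which produces dark radiation. For $5+\bar 5$ messengers this gives constraints that do not depend on the size of the mixing. The ratio $k=F/F_{tot}$ must be below $0.8\,y$, where $y$ is essentially the $\tau$ or $b$ Yukawa coupling. The gravitino must be heavier than about $0.8\ {\rm MeV}\,(0.1/y)^2$ for $F/M=10^6$ GeV. With bilinear $R$-parity breaking we exhibit a region which gives the observed dark matter density and respects nucleosynthesis and the limit on dark radiation.

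## I. Introduction

In models with gauge mediated supersymmetry breaking (GMSB) [1] the gravitino is the lightest supersymmetric particle and the obvious dark matter candidate. A high reheating temperature causes two problems:

(i) Thermal gravitinos have the observed density only for a mass of about 200 eV, whereas the Lyman-$\alpha$ forest requires more than 5 keV [2].

(ii) The lightest messenger is stable and is in general overproduced [3].

Baltz and Murayama [4] and Fujii and Yanagida [5] proposed to solve both problems by letting the messengers decay late and dilute the gravitinos. In ref. [5] the decay is induced by a mixing term $f m_{3/2}\Phi\,\bar 5$, the final state is a lepton and a gaugino, and Yukawa channels are neglected. Jedamzik, Lemoine and Moultaka [6] surveyed the possible operators and included goldstino production. The mechanism has remained in use, see e.g. [7, 8].

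Staub, Niemeyer and Porod [9] argued that it cannot work for $SU(5)$ messengers. They found that a doublet messenger of mass $m$ decays into a $W$ boson and a slepton with a rate enhanced by $m^2/m_W^2$. The doublet would then either decay too early or leave behind a triplet which spoils big-bang nucleosynthesis (BBN). A gauge singlet messenger was left as a viable option.

We show that this enhancement does not exist, and we replace the argument of ref. [9] by a different constraint. The mixing term necessarily induces a decay into a goldstino, and the resulting dark radiation is limited by the effective number of neutrinos $N_{\rm eff}$. Our main results are the widths (10), the bounds (20), (23) and (24), and the solution (25).

Several ingredients are known. The field basis we use is that of Dine, Nir and Shirman [10]. A Yukawa dominated messenger decay, for mixing with a Higgs doublet, appears in ref. [8]. Nemevšek and Zhang [11] showed in general that decays of the diluting particle into dark matter are strongly constrained, and they computed the resulting $\Delta N_{\rm eff}$. In GMSB this branching ratio is calculable and is tied to the dark matter abundance. We are not aware of earlier work which exploits this or which corrects ref. [9].

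Section II defines the models and section III contains the decay rates. In section IV we derive the cosmological constraints and the solution. Other messenger sectors are discussed in section V, and section VI contains our conclusions.

## II. Models

We take one pair of messengers $\Phi+\bar\Phi$ in the $5+\bar 5$ of $SU(5)$, with

$$
W=W_{MSSM}+(M+kZ)\,\Phi\bar\Phi+\sum_{i=1}^3 f_i\,m_{3/2}\,\Phi\,\bar 5_i+W_s . \tag{1}
$$

Here $W_s$ describes the secluded sector. The goldstino superfield $Z$ contains the sgoldstino $z$, the goldstino $G$ and the $F$-term $F_{tot}=\sqrt3\,m_{3/2}M_P$, where $M_P=2.435\times10^{18}$ GeV. The $f_i$ are free parameters.

As in refs. [5, 6, 9], the secluded sector is taken to stay in its vacuum. We assume that it contains no states other than $Z$ into which the messengers can decay. The sgoldstino may be heavier or lighter than the messengers, and it decays promptly into goldstinos or MSSM particles.

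We define

$$
F=kF_{tot},\qquad \Lambda=\frac FM,\qquad x=\frac F{M^2},\qquad m^2=M^2(1-x),\qquad R=\frac{m^2}{F_{tot}}=\frac{k(1-x)}{x}, \tag{2}
$$

where $m$ is the mass of the lightest scalar messenger. There is one such scalar for the lepton-like doublet ($s=L$) and one for the $d$-quark-like triplet ($s=d$). They share the value of $\Lambda$, while renormalization gives $M_d=\rho M_L$ and $k_d=\rho k_L$. We allow $1\le\rho\le1.7$ and $k_s\le1$, and drop the label $s$ where possible. A Higgs mass of 125 GeV points to stop masses of 5–10 TeV [12], that is $\Lambda\sim10^6$ GeV.

Let $\epsilon_i=f_im_{3/2}/M$ and $|\epsilon|^2=\sum_i|\epsilon_i|^2$. To first order in $\epsilon$, the unitary rotation $\bar\Phi\to\bar\Phi-\sum_i\epsilon_i\bar5_i$, $\bar5_i\to\bar5_i+\epsilon_i^*\bar\Phi$ removes the mass mixing and gives

$$
W\supset(M+kZ)\Phi\bar\Phi-kZ\,\Phi\sum_i\epsilon_i\bar5_i+\sum_i y_i\,(\bar5_i+\epsilon_i^*\bar\Phi)\,H_d\,10_i . \tag{3}
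$$

The $y_i$ are the charged lepton Yukawa couplings for $s=L$ and the down quark couplings for $s=d$.

The fermions now do not mix. Denoting the scalars in $\bar5_i$ by $\tilde\psi_i$, the scalar mass terms are

$$
V=M^2\left(|\Phi|^2+|\bar\Phi|^2\right)-\Big[F\,\Phi\Big(\bar\Phi-\sum_i\epsilon_i\tilde\psi_i\Big)+{\rm h.c.}\Big].
$$

The lightest messenger is therefore

$$
\phi=\frac{\bar\Phi+\Phi^*}{\sqrt2}+\sum_i\theta_i\tilde\psi_i,\qquad \theta_i=\frac{F\epsilon_i}{\sqrt2\,m^2}=\frac{\epsilon_i}{\sqrt2}\,\frac{x}{1-x}. \tag{4}
$$

We neglect MSSM soft masses compared to $m$. We also neglect the supergravity $B$-term of the mixing, a correction of relative order $m_{3/2}/\Lambda$.

$R$-parity is either conserved or broken by bilinear terms $\hat L_i\hat H_u$ of the size needed for neutrino masses [13].

## III. Decay properties of the messengers and the NLSP

We start with the decay into a $W$ boson. Let ${\cal M}_0^2$ be the mass matrix of the neutral components of $(\Phi^*,\bar\Phi,\tilde L_i)$. Let ${\cal M}_-^2$ be that of their charged partners together with the $\tilde e_{Ri}$. Let $P$ map each charged doublet component to its neutral partner and annihilate the singlets.

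For normalized eigenvectors $u$ of ${\cal M}_0^2$ and $w$ of ${\cal M}_-^2$, with masses $m$ and $m'$, the $W$ coupling is $(g/\sqrt2)\,u^\dagger Pw$. The eigenvalue equations give the exact relation

$$
(m^2-m'^2)\,u^\dagger Pw=u^\dagger{\cal B}w,\qquad {\cal B}={\cal M}_0^2P-P{\cal M}_-^2 . \tag{5}
$$

All $SU(2)$ invariant mass terms drop out of $\cal B$. This includes the mixing term in eq. (1) and the large loop correction to the messenger mass.

The width is $g^2|u^\dagger Pw|^2\lambda^{3/2}/(32\pi m_W^2m^3)$, with the Källén function $\lambda\le(m^2-m'^2)^2$. With $m_W^2=g^2v^2/2$ and $v=174$ GeV we obtain

$$
\Gamma_W\le\frac{|u^\dagger{\cal B}w|^2}{16\pi v^2m}. \tag{6}
$$

Since $\cal B$ vanishes at $v=0$, no inverse power of $m_W$ survives, as the Goldstone equivalence theorem [14] demands.

This can be checked on the mass matrix of ref. [9], where each slepton mixes with the messenger by an angle $\delta\simeq fm_{3/2}M/(\sqrt2m^2)$. Only the slepton $D$-terms break $SU(2)$ there, so $u^\dagger{\cal B}w=\delta\,m_W^2\cos2\beta$. Per flavour,

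$$
\Gamma_W\le\frac{g^2\delta^2m_W^2}{32\pi m}\qquad\text{instead of}\qquad\frac{g^2\delta^2m^3}{16\pi m_W^2}. \tag{7}
$$

The ratio of the two expressions is $m_W^4/(2m^4)$, which is $2\times10^{-13}$ for $m=10^5$ GeV. The reason is that the coupling is the *difference* of the mixing angles in the neutral and the charged sector, and these agree up to terms of order $\delta\,m_W^2/m^2$.

In the full model $\cal B$ also has entries linear in $v$. The largest connects $\phi$ to $\tilde e_{Ri}$ and has modulus $M|y_i\epsilon_i|v\cos\beta/\sqrt2$. It reproduces the Goldstone boson part of the decay $\phi\to H_d\tilde e_R$ computed next. We may therefore set $v=0$.

Inserting eq. (4) into the gauge interactions and into eq. (3) gives the following couplings, where $\psi_i$ is the fermion in $\bar5_i$ and $t^A$ are the generators multiplied by their gauge couplings.

| Final state | Origin | Coupling, up to a phase |
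|---|---|---|
| $\psi_i$ + gaugino | sfermion admixture | $\sqrt2\,\theta_i\,t^A$ |
| fermion of $10_i$ + higgsino | Yukawa term | $y_i(\epsilon_i/\sqrt2+\theta_i)$ |
| scalar of $10_i$ + $H_d$ | $F$-term of $\bar\Phi$ | $My_i\epsilon_i/\sqrt2$ |
| $\psi_i+G$ | $Z\Phi\bar5_i$ | $k\epsilon_i/\sqrt2$ |
| $\tilde\psi_i+z$ and $\tilde\psi_i+z^*$ | $F$-terms of $\Phi,\bar\Phi$ | $Mk(\epsilon_i/\sqrt2+\theta_i)$ and $Mk\theta_i$ |

The last line follows from

$$
V\supset Mk(z+z^*)\left(|\Phi|^2+|\bar\Phi|^2\right)-Mk\Big(z\,\bar\Phi^*\sum_i\epsilon_i\tilde\psi_i+{\rm h.c.}\Big). \tag{8}
$$

As a check, the goldstino coupling equals $m^2\theta_i/F_{tot}$, the value fixed by the supercurrent.

A coupling $c$ to two massless Weyl fermions gives a width $|c|^2m/16\pi$, and one to two massless scalars gives $|c|^2/(16\pi m)$. We define

$$
\Gamma_0=\frac{|\epsilon|^2M}{32\pi(1-x)^{3/2}},\qquad \bar y^2=\frac{\sum_i|y_i\epsilon_i|^2}{|\epsilon|^2},\qquad {\cal G}=\sum_jg_j^2C_j , \tag{9}
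$$

where $C_j$ is the Casimir of the messenger under the gauge group $j$. The number of Yukawa final states is $n_L=1$ for the doublet and $n_d=2$ for the triplet. The tree level widths of the Yukawa, gaugino, goldstino and sgoldstino modes are then

$$
\Gamma_Y=n\bar y^2(2-x)\,\Gamma_0,\qquad
\Gamma_\lambda=2{\cal G}x^2\,\Gamma_0,\qquad
\Gamma_G=k^2(1-x)^2\,\Gamma_0,\qquad
\Gamma_z\le k^2\frac{1+x^2}{1-x}\,\Gamma_0 . \tag{10}
$$

The last relation is an equality for $m_z\ll m$. Three features matter for cosmology.

First, $\Gamma_\lambda$ is smaller by a factor of order $x^2$ than the width used in refs. [5, 9]. In the original basis the scalar and fermion mixing angles cancel at the gaugino vertex for $x\to0$. This is the familiar absence of magnetic transitions in exact supersymmetry [15].

Second, the ratio

$$
\frac{\Gamma_G}{\Gamma_\lambda}=\frac{R^2}{2{\cal G}} \tag{11}
$$

does not depend on the size or the flavour of the mixing.

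Third, for equal mixing with the third generation and dominant Yukawa decays, the triplet width is $2\rho\,y_b^2/y_\tau^2\approx3$ times the doublet width. The triplet thus decays first, and the hierarchy of lifetimes on which ref. [9] relies is absent.

Finally we consider the next-to-lightest supersymmetric particle (NLSP), a bino of mass $M_1\simeq1.4$ TeV for $\Lambda=10^6$ GeV. Its width into gravitinos is $M_1^5/(16\pi F_{tot}^2)$. With bilinear $R$-parity breaking it also decays into $W\ell$, $Z\nu$ and $h\nu$, with a width of order $m_\nu M_1^2/(16\pi v^2)\sim10^{-10}$ GeV.

## IV. Dark matter

We make the following assumptions.

1. Messengers and goldstinos were in thermal equilibrium. The goldstinos decouple before the messenger decays, which are the only late source of entropy.
2. Gravitinos form the dark matter, so that $m_{3/2}>5$ keV [2].
3. Both messenger lifetimes obey $\tau_s\le0.02$ s, corresponding to a reheating temperature above 5 MeV [16].
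4. $\Delta N_{\rm eff}<0.17$ [17]. The recent combination in ref. [18] is tighter.
5. The messenger mass lies between about $10^5$ and $10^{11}$ GeV.

The gravitino yield before dilution is $Y_{3/2}=135\zeta(3)/(4\pi^4g_\star)$, with $g_\star\le270$ at decoupling. Decays of thermal sgoldstinos can raise it by up to a factor $11/3$. Hence

$$
1.5\times10^{-3}\le Y_{3/2}\le7\times10^{-3}.
$$

The dilution factor $\Delta$ must satisfy

$$
\frac{m_{3/2}Y_{3/2}}{\Delta}\le\xi=0.437\ {\rm eV}, \tag{12}
$$

with equality if there is no other source of gravitinos. Here $\xi$ is the observed ratio of dark matter density to entropy density. In particular $\Delta\ge17$.

### Messenger abundance

For $x\ll0.1$ the whole messenger supermultiplet coannihilates. The 16 $s$-wave states of a messenger and an antimessenger form two conjugate chiral multiplets and one massive vector multiplet [19]. Supersymmetry makes the rate constant within each multiplet, so two scalar states suffice.

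The state $(\bar\Phi\bar\Phi^*+\Phi^*\Phi)/\sqrt2$ is of the chiral type. It annihilates into two gauge bosons through the seagull vertex, with amplitude $\sqrt2\{t^A,t^B\}\,\varepsilon_1\!\cdot\!\varepsilon_2$.

The orthogonal combination belongs to the vector multiplet. It annihilates into MSSM scalars through the $D$-term, with amplitude $\sqrt2\,t^A\otimes t^A$.

Averaging over the gauge indices of a representation of dimension $N$ gives, for $\hat\sigma=m^2\sigma v_{\rm rel}$,

$$
\hat\sigma_c=\frac{4{\cal G}^2-\sum_jg_j^4C_jC_j^{\rm adj}}{16\pi N},\qquad
\hat\sigma_v=\frac{\sum_jg_j^4C_jI_j}{16\pi N},\qquad
\hat\sigma=\frac{\hat\sigma_c+\hat\sigma_v}2 . \tag{13}
$$

Here $I_j=(11,7,6)$ are the MSSM index sums for $U(1)_Y$, $SU(2)$ and $SU(3)$.

The standard freeze-out solution [20], counting particles and antiparticles and using $g_\star\simeq230$, is

$$
m_sY_s=\kappa_s\frac{m_s^2}{M_P},\qquad
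\kappa=\frac{2\zeta_f}{\hat\sigma}\sqrt{\frac{45}{8\pi^2g_\star}},\qquad
\zeta_f\simeq\ln\frac{0.76\,N\hat\sigma M_P}{m\sqrt{g_\star\zeta_f}} . \tag{14}
$$

For $M_L=2\times10^{10}$ GeV we take $(g'^2,g^2,g_3^2)=(0.18,0.43,0.62)$. This gives $\hat\sigma_L=6.6\times10^{-3}$, $\hat\sigma_d=1.5\times10^{-2}$, $\kappa_L\simeq150$ and $\kappa_d\simeq75$. The combination

$$
K=\kappa_L+\kappa_d\,\frac{m_d^2}{m_L^2} \tag{15}
$$

is about 300 there, and at most about 500 for $M_L=10^8$ GeV. These are Born values. Sommerfeld corrections are of order $\alpha_2\sqrt{\pi\zeta_f}\approx20\%$ for the doublet and larger for the triplet, so we keep $K$ explicit where it matters.

We also need upper limits valid for any $x$. As $\hat\sigma_v>\hat\sigma_c$, any thermal mixture of states has $\hat\sigma\ge\hat\sigma_c$ up to corrections of order $x$. For $x\gtrsim0.3$ only $\phi$ is populated, and its annihilation into gauge bosons alone gives $\hat\sigma\ge\hat\sigma_c/2$.

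The $\kappa_s$ are largest at the lowest masses, where $\zeta_f\simeq21$–$23$ and $\hat\sigma_c=2.2\times10^{-3}$ and $1.4\times10^{-2}$ for doublet and triplet. Thus $\kappa_L\lesssim1000$ and $\kappa_d\lesssim160$ for $x<0.3$, and at most twice these values otherwise. The doublet value is consistent with $\kappa_L\simeq890$, the result of ref. [3] as quoted in ref. [5]. Additional annihilation into goldstinos [6] can only lower the $\kappa_s$.

### Entropy production

Let $r_s$ be the fraction of the rest energy of species $s$ which ends up in goldstinos. Let $S$ be the comoving entropy, $S_0$ its initial value, $a$ the scale factor and $E_s=m_sY_sS_0$. The relation $dS=dQ/T$ gives [21]

$$
\frac{d\,S^{4/3}}{dt}=\frac43\left(\frac{2\pi^2g_\star}{45}\right)^{1/3}a(t)\sum_s(1-r_s)\,\frac{E_s}{\tau_s}\,e^{-t/\tau_s}. \tag{16}
$$

The initial radiation affects the result at relative order $\Delta^{-4/3}$, about 2% at most, and we drop it here. The total comoving energy then lies between $E_Le^{-t/\tau_L}$ and $E=E_L+E_d$. Integrating the Friedmann equation with these two limits gives

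$$
\left(\frac{3E_L}{4M_P^2}\right)^{1/3}\left[2\tau_L\left(1-e^{-t/2\tau_L}\right)\right]^{2/3}\le a(t)\le\left(\frac{3E}{4M_P^2}\right)^{1/3}t^{2/3}. \tag{17}
$$

We insert this into eq. (16). The time integrals are $2^{5/3}\cdot9/40=0.714$ for the lower limit and $\Gamma(5/3)=0.903$ for the upper one. For the lower limit we keep only the doublet. The result is

$$
0.73\,(1-r_L)^{3/4}g_\star^{1/4}\,m_LY_L\sqrt{\frac{\tau_L}{M_P}}\ \le\ \Delta\ \le\ 0.87\,g_\star^{1/4}\Big(\sum_sm_sY_s\Big)\sqrt{\frac{\tau_{\max}}{M_P}}, \tag{18}
$$

with $g_\star$ averaged over the decay epoch.

By eqs. (2) and (14), $m_sY_s=\sqrt3\,m_{3/2}\,\kappa_sR_s$. The gravitino mass therefore cancels between eqs. (12) and (18). The product $g_\star^{1/4}\sqrt\tau$ is largest at $\tau=0.02$ s, where $g_\star\simeq11$. With $Y_{3/2}\ge1.5\times10^{-3}$ we find

$$
\sum_s\kappa_sR_s\ \ge\ \frac{Y_{3/2}}{0.87\sqrt3\,g_\star^{1/4}\,\xi}\sqrt{\frac{M_P}{\tau_{\max}}}\ \ge\ 1.12\times10^4 . \tag{19}
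$$

Suppose that $x_L\ge0.3$. Then $R_L\le2.4$ and $R_d\le4.7$, so the left-hand side is below $6.4\times10^3$, which is too small. Hence $x_L<0.3$. This implies $m_d^2/m_L^2\le3.4$ and $K\lesssim1600$, and eq. (19) becomes

$$
\frac{m_L^2}{F_{tot}}=R_L\ \ge\ 22\,\frac{500}{K}\ \gtrsim\ 7 . \tag{20}
$$

The messengers must thus be heavier than the scale $\sqrt{F_{tot}}$ of supersymmetry breaking. Since $R_d\ge R_L$ and $x=k/(R+k)$, both species have $x\le1/8$.

With ${\cal G}\le1.2$, eq. (11) now gives $\Gamma_\lambda\le0.05\,\Gamma_G$. *The gaugino mode cannot dominate at any point where the dilution succeeds.*

### Dark radiation

Each goldstino from $\phi\to\psi G$ carries the energy $m/2$. For a decay temperature $T_s$ one has $\Delta\simeq4m_sY_s/(3T_s)$. Together with eq. (12), this shows that these goldstinos become non-relativistic at a temperature

$$
T_{\rm nr}\simeq\frac{2m_{3/2}T_s}{m_s}\left(\frac{g_\star}{3.9}\right)^{1/3}\lesssim\ 5\ {\rm eV}\times\frac{Y_s}{Y_{3/2}} . \tag{21}
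$$

For $M_L\le10^{11}$ GeV eq. (14) gives $T_{\rm nr}\lesssim0.03$ eV. The goldstinos therefore act as radiation through BBN and recombination.

Their energy density obeys $d(a^4\rho_G)/dt=a\sum_sr_sE_se^{-t/\tau_s}/\tau_s$. We divide by eq. (16) and use that one neutrino species carries $7/43$ of the plasma energy at $g_\star=10.75$. This gives

$$
\Delta N_{\rm eff}=\frac{43}7\left(1-\Delta^{-4/3}\right)\left\langle\left(\frac{10.75}{g_\star}\right)^{1/3}\frac r{1-r}\right\rangle . \tag{22}
$$

The average runs over time and species with the positive weight $dS^{4/3}$. For a single species and a sudden decay, eq. (22) reduces to the formula of ref. [11].

For $g_\star\le230$ and $\Delta\ge17$ the factor multiplying $r/(1-r)$ is at least 2.16. So at least one species must satisfy

$$
\frac{1-r}{r}\ge\frac{2.16}{0.17}=12.7 .
$$

For the latest allowed decays, where $g_\star=10.75$, this condition only requires $\Delta N_{\rm eff}<0.47$. It thus leaves room for a partial compensation by incompletely thermalized neutrinos.

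Whatever the fate of the sgoldstino, $r\ge\Gamma_G/(2\Gamma_{tot})$. Eq. (10) with $x\le1/8$ then gives

$$
\frac{1-r}r\le1+2\,\frac{\Gamma_\lambda+\Gamma_z+\Gamma_Y}{\Gamma_G}\le1+2\left(0.05+1.52+2.45\,\frac{n\bar y^2}{k^2}\right).
$$

Hence $k_s^2\le0.58\,n_s\bar y_s^2$ for at least one species. Using $k_d=\rho k_L$ we arrive at

$$
k_L\le0.8\,y,\qquad y\equiv\max\left(\bar y_L,\ \frac{\sqrt2\,\bar y_d}{\rho}\right). \tag{23}
$$

Eq. (2) implies $F_{tot}>\Lambda^2R/k^2$ and $M>\Lambda R/k$. Combining this with eqs. (20) and (23) gives

$$
m_{3/2}>0.8\ {\rm MeV}\left(\frac{0.1}y\right)^2\left(\frac\Lambda{10^6\ {\rm GeV}}\right)^2\frac{500}K,\qquad
M_L>270\,\Lambda\,\frac{0.1}y\,\frac{500}K . \tag{24}
$$

These bounds hold for any overall size of the $f_i$, with or without $R$-parity. They are weakest for mixing with the third generation, where $y\approx0.01\tan\beta$. Even for $y=0.6$ they exclude direct mediation with $k_L\ge0.5$.

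For $\tan\beta\approx10$ and $\Lambda=10^6$ GeV, eqs. (20) and (23) force $x\lesssim0.01$ and $M_L\gtrsim10^8$ GeV, so that $K\lesssim500$ applies. The limit on the gravitino mass is then two orders of magnitude above the Lyman-$\alpha$ bound.

### A viable region

Consider bilinear $R$-parity breaking, mixing with the third generation, $\epsilon_d=\epsilon_L$, and

$$
\Lambda=10^6\ {\rm GeV},\quad M_L=2\times10^{10}\ {\rm GeV},\quad \rho=1.4,\quad k_L=0.05,\quad y_b=y_\tau=0.3,\quad m_z=10^7\ {\rm GeV}. \tag{25}
$$

This gives $F_{tot}=4\times10^{17}\ {\rm GeV}^2$, $m_{3/2}=95$ MeV and $R_L=1000$. We check the requirements in turn.

*Thermalization.* At $T\simeq M$, goldstinos scatter off messengers at a rate of order $k^2\alpha_3T\sim10^{-4}\,T$, far above $H\simeq4\times10^{-8}\,T$. They decouple once the messengers become Boltzmann suppressed. Messenger domination starts much later, at $T\sim10^5$ GeV.

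*Abundance and BBN.* We take the unfavourable values $Y_{3/2}=7\times10^{-3}$, $\kappa_L=100$ and $g_\star=10.75$, and ignore the entropy from the triplets. The lower limit in eq. (18) then reaches the required $\Delta$ at

$$
\tau_L=M_P\left[\frac{Y_{3/2}}{0.72\sqrt3\,g_\star^{1/4}\,\xi\,\kappa_LR_L}\right]^2=8\times10^{-3}\ {\rm s}. \tag{26}
$$

By eq. (10) this corresponds to $f_3=3\times10^{-4}$. The dilution is continuous in $f_3$ and tends to 1 for large $f_3$. Some $f_3\ge3\times10^{-4}$ therefore gives exactly the observed density, with $\tau_L\le8$ ms and $\tau_d=\tau_L/2.8$. For central values of the yields one finds $f_3\sim10^{-3}$ and $\Delta\sim10^6$.

*Dark radiation.* The sgoldstinos decay promptly into goldstino pairs, with width $m_z^5/(32\pi F_{tot}^2)$. Hence $r/(1-r)=k^2/(2n\bar y^2+k^2)\le0.0137$ for both species, and $\Delta N_{\rm eff}\le0.085$.

*NLSP.* It decays long before BBN, with a branching ratio into gravitinos of about $10^{-11}$. Energy conservation allows at most $M/M_1\sim10^7$ NLSPs per messenger, and $Y_s/Y_{3/2}\lesssim10^{-3}$. The resulting gravitinos are negligible both in number and in energy.

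*Gravitino lifetime.* The width into $\gamma\nu$ is $|U|^2m_{3/2}^3/(32\pi M_P^2)$ [22], where the photino-neutrino mixing obeys $|U|^2\lesssim m_\nu/M_1$. The lifetime exceeds $10^{31}$ s, well above the gamma-ray limits [23].

The inequalities above are satisfied with room to spare, so eq. (25) lies in an open region of parameters in which $f_3$ is fixed by the dark matter density. It contains both doublet and triplet messengers and is a counterexample to the conclusion of ref. [9].

With conserved $R$-parity the NLSP lifetime at this point is $10^{-3}$ s, which is safe for BBN. Every NLSP then yields a gravitino, however. Their number and spectrum depend on the cascade which follows the messenger decay. We have not calculated this cascade, so we claim the solution only for broken $R$-parity.

## V. Variations of the messenger sector

We first consider the gauge singlet messenger in the $16$ of $SO(10)$, which was found viable in ref. [9]. In that scenario the width is due to the goldstino interaction alone and scales as $m^5/F_{tot}^2$. This is the mode $\phi\to\psi G$ of section III. Thus $r=1/2$, and eq. (22) gives

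$$
\Delta N_{\rm eff}>2.1 \tag{27}
$$

for all parameters which provide enough dilution. By eq. (21) the goldstinos are relativistic during BBN even if the singlet freezes out with a relativistic abundance. This scenario is therefore excluded. The argument does not apply if the singlet decays mainly through a neutrino Yukawa coupling or through non-renormalizable operators, as in ref. [24].

The widths (10) extend to messengers in the $10+\overline{10}$. For mixing with the third generation, $n\bar y^2$ is replaced by $y_t^2+y_b^2$, $2y_t^2$ and $2y_\tau^2$ for the $Q$-, $u$- and $e$-like components. Eqs. (11), (13) and (22) keep their form. Gaugino dominated decays are therefore again accompanied by too much dark radiation whenever $R\gtrsim1$.

Our bounds rely on the mixing term and the messenger mass depending differently on $Z$. If the mixing were proportional to $M+kZ$, the second term in eq. (3) would be absent. The model would then contain only a very small messenger Yukawa coupling and no goldstino mode at tree level, and eq. (23) would not apply. The same is true of other operators in the list of ref. [6] which lead directly to MSSM final states.

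## VI. Conclusions

We have calculated the two-body decays of the lightest messengers induced by a mass mixing with matter. The decay into $W$ bosons is not enhanced, and the decay into gauginos is suppressed by $(F/M^2)^2$. Doublets and triplets have comparable lifetimes. The argument of ref. [9] against $SU(5)$ messengers therefore fails.

The actual constraint comes from the goldstino mode. Sufficient dilution before BBN requires $m^2\gtrsim7F_{tot}$, and there the goldstino mode exceeds the gaugino mode. Only the $b$ and $\tau$ Yukawa couplings can then keep the dark radiation small enough. This excludes gaugino dominated decays, direct mediation with $k$ of order one, and the singlet scenario of ref. [9]. For moderate $\tan\beta$ and $\Lambda\sim10^6$ GeV it also excludes gravitinos lighter than about 1 MeV.

For smaller $k$ and heavier messengers the mechanism works, at least with bilinear $R$-parity breaking. Like the earlier analyses, ours assumes that the secluded sector remains in its vacuum at high temperature, and we have not constructed a sector which guarantees this. The baryon asymmetry must also be large enough to survive the dilution. The viable region predicts $\Delta N_{\rm eff}$ of order $(k/y)^2$, so better measurements of $N_{\rm eff}$ will tighten eqs. (23) and (24) directly.
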